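# Sharp growth conditions for stable solitons supported by inhomogeneous nonlinear losses

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine how fast a cubic loss $\gamma$ must grow with the radius $r$ to support stable solitons in a uniformly amplifying medium. For a broad class of absorption landscapes, in any dimension $D$ and at large gain, we prove that linearly stable solitons exist if and only if $1/\gamma$ is integrable. Growth as $r^D\ln^2 r$ is therefore enough, while growth as $r^D\ln r$ is not. For $D\le3$ we find a second threshold. Solitons that attract all nearby beams at an exponential rate can exist under exponentially growing absorption, but under no slower growth. We prove this nonlinear stability for anti-Gaussian landscapes at large gain, and for an exact family throughout its existence range.

## 1. Introduction

Uniform linear gain normally destabilizes a localized beam, because it amplifies perturbations of the dark background. Most schemes for dissipative solitons therefore use nonlinear or localized gain [1,2]. Building on results for conservative media with growing defocusing nonlinearity [3,4], Borovkova et al. [5] proposed keeping the gain uniform and letting the cubic loss grow outward. They reported numerically stable one-dimensional solitons in anti-Gaussian landscapes and gave several exact solutions. From the norm of the Thomas–Fermi (TF) profile, they identified $r^{D+\varepsilon}$ as the mildest suitable growth. That argument shows neither that solitons exist near this limit nor that they are stable.

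Rigorous results are available for related problems. They concern stationary states of pumped condensates [6], homogeneous states on a torus [7], target patterns [8,9], and source defects [10]. The last two rely on diffusion, which is absent here. To our knowledge, no stability proof has been given for the model of Ref. [5], even for its exact solutions.

Here we construct solitons in prescribed landscapes, prove their stability, and obtain sharp growth conditions for both linear stability and exponential attraction. The stabilizing mechanism is an outward flow that sweeps phase perturbations into the tails. Its selection by an extremum of a local frequency is familiar from formal theories of slowly varying oscillatory media [11,12]. We also borrow the damping of high derivatives by an outgoing flow from the analysis of blow-up [13].

## 2. The model

Following Ref. [5], we consider

$$i\frac{\partial q}{\partial\xi}=-\frac12\Delta q+\sigma|q|^2q+ipq-i\gamma(\eta)|q|^2q,\qquad \eta\in\mathbb R^D,\quad r=|\eta|. \tag{1}$$

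Here $p>0$ is the gain, $\sigma=-1,0,+1$ is the Kerr coefficient, and $\gamma\ge0$ is smooth, with $\inf\gamma>0$ if $\sigma\ne0$. We write $\|\cdot\|$ for the $L^2$ norm, so that $\|q\|^2$ is the energy flow. A soliton is a solution $q=we^{ib\xi}$ with a nonzero bounded $w\in L^2$. With $\rho=|w|^2$, $g=\gamma\rho$ and $h=g-p$, it satisfies

$$\tfrac12\Delta w=(b+\sigma\rho-ih)w. \tag{2}$$

For $w=e^{S+i\theta}$ and $V=\nabla\theta$, this becomes

$$|V|^2+2b=\Phi[S]\equiv\Delta S+|\nabla S|^2-2\sigma e^{2S},\qquad h=-\tfrac12\nabla\cdot V-\nabla S\cdot V. \tag{3}$$

For $\sigma=0$ and $p\ge D/2$ there is an exact family,

$$\gamma=(r^2+p-D/2)e^{r^2},\qquad w=e^{-(1-i)r^2/2},\qquad b=-D/2. \tag{4}$$

Its members with $p=D/2$ and $D=1,2$ were found in Ref. [5].

Small perturbations obey

$$u_\xi=Lu\equiv\tfrac i2\Delta u+(p-ib)u-(\gamma+i\sigma)(2\rho u+w^2\bar u). \tag{5}$$

Eigenvalues refer to the complexification of this real-linear operator on $L^2$. Phase invariance gives $L(iw)=0$. We call a soliton *linearly stable* if this zero eigenvalue is algebraically simple, no other eigenvalue has $\operatorname{Re}\lambda\ge0$, and $\|e^{\xi L}\|\le C_\varepsilon e^{\varepsilon\xi}$ for every $\varepsilon>0$.

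For the nonlinear problem we admit all weak solutions in Leray's sense. These are distributional solutions, weakly continuous in $L^2$, such that

$$\|q(\xi)\|^2+2\int_{\xi_0}^{\xi}\!\!\int\gamma|q|^4\le\|q(\xi_0)\|^2+2p\int_{\xi_0}^{\xi}\|q\|^2,\qquad \xi\ge\xi_0, \tag{6}$$

for $\xi_0=0$ and almost every $\xi_0>0$. We call a soliton *exponentially attracting* if, whenever $\|q(0)-w\|$ is small enough, weak solutions exist and each satisfies

$$\|q(\xi)-e^{i(b\xi+\vartheta)}w\|\le Ce^{-\delta\xi}\|q(0)-w\| \tag{7}$$

for some constant phase $\vartheta$, with fixed $C,\delta>0$. No symmetry or smoothness is required of the perturbation.

## 3. Stability results

We write the landscape as $\gamma=p/R^2$, where $R=e^{S_0}$ is the TF profile, and increase $p$ at fixed $R$. For $\sigma=0$ a constant factor in $\gamma$ can be scaled out, so this amounts to increasing the gain in a fixed landscape.

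Let $S_0$ be smooth, and radial if $D\ge2$. We call it *admissible* under two conditions.

- **(A1)** Its derivatives of each order $\ge2$ are bounded, and $-\partial_rS_0$ has a limit $\kappa_\infty\in[0,\infty]$ at infinity. For $D=1$ the two ends may have different limits.
- **(A2)** The function $\Phi_0=\Phi[S_0]$ has a unique global minimum, which is nondegenerate and strictly below $\liminf_{r\to\infty}\Phi_0$. We place it at the origin.

Let $V_0$ be the outward field with $|V_0|^2=\Phi_0-\Phi_0(0)$, and set

$$h_0=-\tfrac12\nabla\cdot V_0-\nabla S_0\cdot V_0,\qquad K=(1+|\nabla S_0|^2)^{1/2}.$$

For an arbitrary landscape, put $\gamma_\ell(\eta)=1+\max_{|\eta'-\eta|\le\ell}\gamma(\eta')$.

**Theorem 1.** *Let $D\ge1$.*

*(a) If $\int d\eta/\gamma_\ell=\infty$ for every $\ell$, then every soliton is unstable, at any gain, with $\|e^{\xi L}\|\ge e^{p\xi}$.*

*(b) If $S_0$ is admissible and $\int d\eta/\gamma<\infty$, then a nodeless, linearly stable soliton exists for all $p$ above some $p_0$. Uniformly in $\eta$,*

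$$\gamma|w|^2=p+h_0+O(p^{-1/2}K),\quad V=V_0+O(p^{-1/2}),\quad b=\tfrac12\Phi_0(0)+O(p^{-1/2}). \tag{8}$$

For admissible landscapes these cases are complementary. Indeed, $1/\gamma$ is integrable at an end where $\kappa_\infty>0$. At an end where $\kappa_\infty=0$, the function $\ln\gamma$ is Lipschitz, so $1/\gamma$ and $1/\gamma_\ell$ are integrable together.

Condition (A2) is easy to meet for $\sigma\ge0$. If $S_0=-G(r^2)$ with $G'>0$ and $G''\le0$, it follows from

$$\Phi_0-\Phi_0(0)\ge2D[G'(0)-G'(r^2)]+4r^2G'(r^2)^2. \tag{9}$$

This covers algebraic, exponential and anti-Gaussian growth. In particular, the landscapes

$$\gamma\propto(1+r^2)^{D/2}\ln^\alpha(e+r^2),\qquad\alpha\ge0,$$

support stable solitons at large gain exactly when $\alpha>1$. Thus growth faster than $r^D$ is not sufficient, and growth as fast as $r^{D+\varepsilon}$ is not necessary.

**Theorem 2.** *Let $D\le3$.*

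*(a) A linearly stable soliton with $\liminf_{r\to\infty}\gamma|w|^2>4p/3$ is exponentially attracting. This includes the solitons of Theorem 1(b) when $\kappa_\infty=\infty$ at every end. For each $\sigma$, it also includes solitons in some landscapes with $\ln\gamma=O(r)$ at infinity.*

*(b) The solitons (4) are exponentially attracting for every $p\ge D/2$.*

*(c) If any landscape supports an exponentially attracting soliton, then $\max_{|\eta|\le r}\gamma\ge e^{cr}$ for some $c>0$ and all large $r$.*

For the main landscape of Ref. [5], $\gamma=\sigma_ie^{r^2}$, we have $\Phi_0=r^2-D-2\sigma(p/\sigma_i)e^{-r^2}$. Both theorems apply at large $p$ for any fixed ratio $p/\sigma_i$ if $\sigma\ge0$, and for $p/\sigma_i<1/2$ in the focusing medium.

## 4. Analytical results

### 4.1. The linearized flow

Equation (2) gives $\Delta\rho=2|\nabla w|^2+4(b+\sigma\rho)\rho$. The mean-value inequality for subsolutions, and integration against a cutoff, yield

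$$\rho(\eta)+\int_{B(\eta,1/2)}|\nabla w|^2\le C\int_{B(\eta,1)}\rho. \tag{10}$$

Hence $w\in H^1$ and $w\to0$ at infinity. Testing Eq. (2) with cutoffs of $w$ also gives $\int\gamma\rho^2=p\int\rho$.

The operator $L$ satisfies

$$\operatorname{Re}\int\bar uLu\le\int(-h+|\sigma|\rho)|u|^2. \tag{11}$$

Suppose that $u$ and $f=(\Lambda-L)u$ lie in $L^2$, with $\Lambda$ large. Multiply by $\chi^2\bar u$, where $\chi$ is a cutoff. The real part controls $(1+g)|\chi u|^2$ and the imaginary part controls $|\chi\nabla u|^2$, so

$$\|\chi\nabla u\|+\|(1+g)^{1/2}\chi u\|\le C(\|f\|+\|u\nabla\chi\|).$$

The same holds for the formal adjoint. Letting $\chi\to1$ and applying the Lumer–Phillips theorem, we find that $L$ generates a semigroup on its maximal domain, where $\nabla u$ and $g^{1/2}u$ lie in $L^2$. Also, $C_c^\infty$ is a core for $L$ and its adjoint. Distributional solutions of Eq. (5) that are locally bounded in $\xi$ with values in $L^2$ are therefore unique.

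We need a qualitative form of local smoothing, cf. Ref. [14].

**Lemma 1.** *Let $u_n$ be bounded in $L^\infty(0,T;L^2)$. Suppose that $F_n=(\partial_\xi-\frac i2\Delta)u_n$ is bounded in $L^2((0,T)\times B)$ for every ball $B$. For $D\le3$, boundedness in $L^{4/3}$ suffices. Then a subsequence converges weakly at each $\xi$, and strongly in every $L^2((0,T)\times B)$.*

*Proof.* Weak convergence follows from the Arzelà–Ascoli theorem. Subtract the limit. Choose $0\le\zeta\in C_c^\infty$ with $\zeta=1$ on $B$ and $r|\nabla\zeta|\le\varepsilon$, and a cutoff $\chi$ equal to one near its support. Then $z_n=(1-\Delta)^{-1/2}\chi u_n$ is bounded in $H^1$, independently of $\varepsilon$. At each $\xi$ it tends to zero in $L^2$, and in $L^4$ if $D\le3$.

On the support of $\zeta$, both $G_n=(\partial_\xi-\frac i2\Delta)z_n$ and $\nabla G_n$ are bounded in the same space as $F_n$, because $[\Delta,\chi]u_n$ is supported at a positive distance. With $P=\zeta\eta$, the momentum identity reads

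$$\frac d{d\xi}\operatorname{Im}\!\int\bar z_nP\cdot\nabla z_n=\int\partial_jP_l\operatorname{Re}(\partial_j\bar z_n\partial_lz_n)-\frac14\int|z_n|^2\Delta\nabla\cdot P+\operatorname{Im}\!\int\bar z_n(2P\cdot\nabla+\nabla\cdot P)G_n.$$

After integration over $\xi$, the left side and the last two terms tend to zero. The first integrand is at least $(\zeta-\varepsilon)|\nabla z_n|^2$, so $\limsup\int_0^T\!\int_B|\nabla z_n|^2\le C\varepsilon$. Finally, $\|\chi_0u_n\|\le\|\chi_0z_n\|_{H^1}+C\|z_n\|$ for a cutoff $\chi_0$ supported in $B$. Let $\varepsilon\to0$. ∎

Take any $\omega>-\liminf_{r\to\infty}h$. By Eq. (11), $\|e^{\xi(L-\chi)}\|\le e^{\omega\xi}$ for a suitable $\chi\in C_c^\infty$. Duhamel's formula and Lemma 1 show that $e^{\xi L}-e^{\xi(L-\chi)}$ is compact. Consequently, for $\omega'>\omega$, the semigroup is $O(e^{\omega'\xi})$ apart from finitely many eigenvalues of finite multiplicity [15, Theorem V.3.1].

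Thus, if $\liminf h\ge0$, linear stability reduces to the conditions on eigenvalues. If these hold and $\liminf h>0$, then

$$\|e^{\xi L}u-\Pi(u)\,iw\|\le Ce^{-\delta\xi}\|u\| \tag{12}$$

for a bounded real functional $\Pi$.

### 4.2. Instability under slow growth

By Eq. (10), $\rho_\ell(\eta)=\max_{B(\eta,\ell)}\rho$ is integrable. Under the hypothesis of Theorem 1(a), it follows that $\inf\gamma_\ell\rho_\ell=0$ for every $\ell$. There are therefore arbitrarily large balls on which $(1+\gamma)\rho$ is arbitrarily small.

Normalized dilates $f_j$ of a smooth bump, placed in these balls, satisfy $\|Lf_j-(p-ib)f_j\|\to0$, and so do $if_j$. Duhamel's formula gives $\|e^{\xi L}f_j\|\to e^{p\xi}$. This proves Theorem 1(a).

### 4.3. An estimate uniform in the gain

Assume the hypotheses of Theorem 1(b). Fix an integer $s>3+D/2$ and put $k=s+2$. The notation $f=\mathcal O(\omega)$ means that $f$ and its derivatives through order $k$ are bounded by $C\omega$. Constants in Sections 4.3–4.5 do not depend on large $p$.

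Near the origin, $\Phi_0-\Phi_0(0)=r^2\Psi$ with $\Psi$ smooth and positive, so $V_0=\eta\Psi^{1/2}$. Moreover, $K^jR^2$ is bounded for each $j$, and $\Phi_0=K^2+\mathcal O(1)$. Hence

$$\begin{gathered}cK\min(1,r)\le|V_0|\le CK,\qquad\nabla V_0=\mathcal O(1),\qquad\nabla V_0(0)=c_0I,\quad c_0>0,\\ cK^2-C\le h_0\le CK^2,\qquad\nabla h_0=\mathcal O(K).\end{gathered} \tag{13}$$

Consider any $S$ and $V=\nabla\theta$ for which $\nabla(S-S_0)$, $V-V_0$ and $e^{2S}-R^2$ are $\mathcal O(p^{-1/2})$. Define $h$ by the second of Eqs. (3), and put

$$g=p+h,\qquad\rho=e^{2S},\qquad A=-\tfrac12\Delta-\nabla S\cdot\nabla.$$

In $L^2(\rho\,d\eta)$, the operator $A$ is symmetric, and the symmetric part of $V\cdot\nabla$ is multiplication by $h$. We study

$$(\lambda+V\cdot\nabla+2g)a-A\phi=f_1, \tag{14}$$

$$(\lambda+V\cdot\nabla)\phi+(A+2\sigma\rho)a=f_2+\beta, \tag{15}$$

where $\beta$ is constant. For an exact soliton and $u=w(a+i\phi)$, the eigenvalue problem for $L$ is the case $f_1=f_2=\beta=0$. The equation $Lu=iw$ is the case $\lambda=f_1=f_2=0$, $\beta=-1$.

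Let $\|\cdot\|_j$ be the $H^j$ norm with weight $m=\rho e^{-\mu\langle\eta\rangle}$, where $\langle\eta\rangle=(1+r^2)^{1/2}$.

**Lemma 2.** *There is $\mu>0$ such that, for large $p$, $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le p$, every solution with finite $\|a\|_{s+2}$ and $\|\nabla\phi\|_{s+1}$ satisfies*

$$p^{1/2}\|a\|_s+\|\nabla\phi\|_{s-1}\le CF,\qquad F=\|f_1\|_s+\|f_2\|_s.$$

*Proof.* With weight $m$, the symmetric part of $V\cdot\nabla$ is $\tilde h=h+\mu V\cdot\eta/(2\langle\eta\rangle)$. Let $v_-$ be the least eigenvalue of $\nabla V$. Since $h_0(0)=-Dc_0/2$, there is a small ball $B$ about the origin where $v_-\ge c_0/2$ and $h+sv_-\ge c$. Outside $B$, we have $V\cdot\eta/\langle\eta\rangle\ge c$. Taking first $\mu$ and then $p$ large gives

$$\tilde h+sv_-\ge cK^2\ \text{ everywhere},\qquad\tilde h+v_-\ge c\ \text{ outside }B. \tag{16}$$

Since $\Delta\ln m$ is bounded, integration by parts gives $\|Kf\|_0\le C\|f\|_1$ and $\|\nabla f\|_0^2\le C\|f\|_0\|f\|_2$. Set

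$$X=\|\nabla\phi\|_{s-1},\quad Y=\|a\|_s,\quad Z=\|\nabla\phi\|_s,\quad N^2=pY^2+\|K\nabla^sa\|_0^2+X^2.$$

Apply $\nabla^s$ to Eqs. (14) and (15), pair them with $m\nabla^sa$ and $m\nabla^s\phi$, and add the real parts. The leading transport terms are positive by Eq. (16). The leading terms containing $A$ cancel, except for the commutator

$$[A,e^{-\mu\langle\eta\rangle}]\nabla^s\phi=e^{-\mu\langle\eta\rangle}O(|\nabla^{s+1}\phi|+K|\nabla^s\phi|),$$

which contributes $O(YZ)$. In the remaining Leibniz terms, the derivatives of $V$, $\nabla S$ and $\rho$ are bounded, and those of $g$ are $O(K)$. Thus

$$p\|\nabla^sa\|_0^2+\|K\nabla^sa\|_0^2+\|\nabla^s\phi\|_0^2\le C\big[Y^2+YZ+X\|\nabla\phi\|_{s-2}+F(X+Y)\big].$$

Pairing Eq. (14) with $ma$ gives $p\|a\|_0\le C(X+F)$. Interpolation now yields

$$N^2\le C(YZ+\|\nabla\phi\|_0^2+F^2). \tag{17}$$

To estimate $Z$, pair $\nabla^s$ of Eq. (14) with $m\nabla^s\phi$, and integrate the $A$ term and the transport term by parts. This gives $Z^2\le C(pXY+NZ+FX)$. Hence $Z\le Cp^{1/4}(N+F)$, and

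$$YZ\le Cp^{-1/4}N(N+F). \tag{18}$$

To estimate $\|\nabla\phi\|_0$, differentiate Eq. (15):

$$(\lambda+V\cdot\nabla+\nabla V)\nabla\phi=\nabla[f_2-(A+2\sigma\rho)a].$$

The right side is bounded by $C(F+Y)$ in $\|\cdot\|_0$, and also uniformly on $B$ by Sobolev embedding. At a maximum of $|\nabla\phi|$ on $\bar B$ we have $V\cdot\nabla|\nabla\phi|^2\ge0$, since $V$ points outward on $\partial B$. Therefore $\max_B|\nabla\phi|\le C(F+Y)$. Pairing with $m\nabla\phi$ and using Eq. (16) gives $\|\nabla\phi\|_0\le C(F+Y)$. As $Y\le p^{-1/2}N$, Eqs. (17) and (18) imply $N\le CF$. ∎

### 4.4. Construction of the soliton

In this section all scalar functions are radial if $D\ge2$.

*Approximation.* Starting from $h_0$, define

$$S^{(n)}=S_0+\tfrac12\ln(1+h_n/p),\qquad 2b_n=\min\Phi[S^{(n)}].$$

Let $V^{(n)}$ point away from the minimum, with $|V^{(n)}|^2=\Phi[S^{(n)}]-2b_n$. Obtain $h_{n+1}$ from the second of Eqs. (3).

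A change $\mathcal O(\varepsilon K)$ in $h_n$ changes $S^{(n)}$ by $\mathcal O(\varepsilon K/(p+K^2))=\mathcal O(\varepsilon p^{-1/2})$, and hence $\Phi$ by $\mathcal O(\varepsilon p^{-1/2}K)$. The nondegenerate minimum persists. Using Taylor's formula near it and Eq. (13) elsewhere, we find that $V^{(n)}$ changes by $\mathcal O(\varepsilon p^{-1/2})$ and $h_{n+1}$ by $\mathcal O(\varepsilon p^{-1/2}K)$. Each step loses finitely many derivatives, which (A1) permits. Since $\nabla(S^{(0)}-S_0)$ and $e^{2S^{(0)}}-R^2$ are $\mathcal O(p^{-1/2})$, we obtain for every fixed $n$

$$e_n\equiv h_n-h_{n+1}=\mathcal O(p^{-(n+1)/2}K).$$

Let $w_n$ have logarithmic amplitude $S^{(n)}$ and phase gradient $V^{(n)}$. Use these as $S,V$ in Section 4.3. Then $w=w_ne^{a+i\phi}$, $b=b_n-\beta$ is an exact solution if Eqs. (14) and (15) hold with $\lambda=0$ and

$$f\equiv f_1+if_2=\tfrac i2(\nabla a+i\nabla\phi)^2-(g+i\sigma\rho)(e^{2a}-1-2a)-e_ne^{2a}. \tag{19}$$

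*Linear solvability.* We claim that a given $f=\mathcal O(K)$ determines a unique $(a,\nabla\phi,\beta)$ with

$$\|Ka\|_{C^k}+\|\nabla a\|_{C^k}+\|\nabla\phi\|_{C^k}+|\beta|\le Cp^{n_0}\|f/K\|_{C^k}, \tag{20}$$

where $n_0$ depends only on $D$ and $k$.

For $r\ge1$, let $V>0$ denote the outward component. Put $W=\partial_r\phi$ and $\kappa=-\partial_rS-(D-1)/(2r)$, so that $-C\le\kappa\le CK$. The equations become

$$\begin{aligned}a''&=2\kappa a'+2VW+4\sigma\rho a-2(f_2+\beta),\\ W'&=2\kappa W-2Va'-4ga+2f_1.\end{aligned} \tag{21}$$

Set $\nu=(Vg)^{1/3}\ge c\max(K,p^{1/3})$, $y=(\nu a,a',VW/\nu)$ and $d\tau=\nu\,dr$. Then

$$\frac{dy}{d\tau}=[M+O(\nu^{-1})]y+O\!\left(\frac{|f|+|\beta|}{\nu}\right),\qquad M=\begin{pmatrix}0&1&0\\0&2\kappa/\nu&2\\-4&-2V^2/\nu^2&2\kappa/\nu\end{pmatrix}.$$

The matrix $M$ is bounded, $dM/d\tau=O(\nu^{-1})$, and

$$\det(z-M)=z[(z-2\kappa/\nu)^2+4V^2/\nu^2]+8.$$

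At $z=i\omega$ the real part is $8+4\kappa\omega^2/\nu$. The roots are bounded and $\kappa/\nu\ge-Cp^{-1/3}$, so they stay uniformly away from the imaginary axis. Deformation to $z^3+8$ shows that exactly two have positive real part.

A bounded matrix with such a spectral gap and sufficiently small derivative generates an exponential dichotomy with the same stable and unstable dimensions. The dichotomy persists under uniformly small perturbations, with constants depending only on the bound and the gap [16, Lectures 4 and 6]. Boundedness of $y$ thus imposes two affine conditions at each end. Any solution of polynomial growth is bounded by a constant times $|y(1)|$ plus the supremum of the forcing.

For $D\ge2$, regular radial solutions have two parameters, $a(0)$ and $\beta$. For $D=1$ there are two ends and four parameters, $a(0),a'(0),\phi'(0),\beta$. In both cases the conditions form a square linear system. Lemma 2 shows that its kernel is trivial, so it is uniquely solvable.

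Lemma 2 also bounds $a$ and $\nabla\phi$ in $C^2(r\le3)$, and Eq. (15) then bounds $\beta$. Interior elliptic estimates give the higher derivatives on $r\le2$ at the cost of a fixed power of $p$. Each $\partial_r^jy$ grows at most polynomially and solves the same tail system, with forcing controlled by lower derivatives of $y$, $|\beta|$ and $\|f/K\|_{C^j}$. Induction on $j$, with $\nu\le Cp^{1/3}K$, proves Eq. (20).

*Exact solution.* On the ball of radius $\varepsilon=p^{-n_0-2}$ in the norm (20), Eq. (19) gives

$$\|f/K\|_{C^k}\le C(p\varepsilon^2+p^{-(n+1)/2}),$$

with Lipschitz constant $C(p\varepsilon+p^{-(n+1)/2})$. For $n=4n_0+5$ the resulting map is a contraction of this ball. Its fixed point is a nodeless soliton satisfying Eq. (8) and the assumptions of Section 4.3.

### 4.5. Linear stability

We now take $S,V$ from the exact soliton. At an end with $\kappa_\infty=\infty$, Eqs. (8) and (13) give $h\to\infty$.

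At an end with finite $\kappa_\infty$, any sequence of outward translates of $\tilde S=S-S_0$ and $V$ has a subsequence converging to a bounded solution, on the whole line, of

$$V^2+2b=\tilde S''+(\tilde S'-\kappa_\infty)^2,\qquad p(e^{2\tilde S}-1)=-\tfrac12V'-(\tilde S'-\kappa_\infty)V.$$

The derivative $(a,W)=(\tilde S',V')$ is a bounded solution of the homogeneous system (21), with $\rho=0$ and $\kappa=\kappa_\infty-\tilde S'$. By the dichotomy it decays at a uniform exponential rate from every starting point, so it vanishes. Hence $h=\kappa_\infty V\ge0$ in each limit. In all cases $\liminf h\ge0$, and only the eigenvalues remain to be examined.

Let $\operatorname{Re}\lambda\ge0$ be an eigenvalue. Normalize $\|a\|_\rho^2+\|\phi\|_\rho^2=1$ in $L^2(\rho\,d\eta)$. Pair Eq. (14) with $a$ and Eq. (15) with $\phi$. The sum of the real parts and the difference of the imaginary parts give

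$$\operatorname{Re}\lambda+p\|a\|_\rho^2+\|Ka\|_\rho^2+\|K\phi\|_\rho^2\le C,$$

$$|\operatorname{Im}\lambda|\,(\|\phi\|_\rho^2-\|a\|_\rho^2)\le C(1+\|\nabla a\|_\rho+\|\nabla\phi\|_\rho).$$

The opposite pairings give $\|\nabla a\|_\rho^2+\|\nabla\phi\|_\rho^2\le C(p+|\lambda|)$. Therefore $|\lambda|\le Cp^{1/2}\le p$.

The coefficients grow at most polynomially, so interior elliptic estimates and the factor $e^{-\mu\langle\eta\rangle}$ make the norms in Lemma 2 finite. The lemma, which assumes no symmetry, gives $a=0$ and constant $\phi$. Thus $\lambda=0$ and $u$ is the phase mode. Applied to $Lu=iw$, it gives $\beta=0$, whereas $\beta=-1$. The zero eigenvalue is therefore simple, and Theorem 1(b) is proved.

### 4.6. Nonlinear stability

*Existence of weak solutions.* Under the hypothesis of Theorem 2(a), $1/\gamma\le C\rho$ outside a ball. Replace the nonlinear term $(\gamma+i\sigma)|q|^2q$ by the globally Lipschitz term $(1+i\sigma/\gamma)\min(\gamma|q|^2,n)q$, where $\sigma/\gamma$ means zero if $\sigma=0$. The resulting solutions $q_n$ are global. Their energy balance bounds this term locally in $L^{4/3}$ and gives, for large $r_1$,

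$$\int_0^T\!\!\int_{r>r_1}|q_n|^2\le C_T\Big(\int_{r>r_1}\gamma^{-1}\Big)^{1/2}+C_T/n.$$

With Lemma 1, a subsequence converges strongly in $L^2((0,T)\times\mathbb R^D)$ for every $T$. By Fatou's lemma its limit is a weak solution satisfying Eq. (6).

*Relative energy.* Put $\psi=e^{-ib\xi}q-w$, $x=\operatorname{Re}(\bar w\psi)$ and $E=(|w+\psi|^2(w+\psi)-\rho w)\bar\psi$. Since $x^2\le\rho|\psi|^2$, Young's inequality gives, for any $c_1<3/4$,

$$\operatorname{Re}E=\rho|\psi|^2+2x^2+3x|\psi|^2+|\psi|^4\ge c_1\rho|\psi|^2+c|\psi|^4.$$

Also, $|\operatorname{Im}E|\le\rho|\psi|^2+|w||\psi|^3$. Combine Eq. (6) with Eq. (1) tested against $we^{ib\xi}$. The test is justified by cutoffs, since $w\in H^1$ and $\gamma\rho^2\in L^1$. For every soliton we obtain, in the integrated sense of Eq. (6),

$$\frac12\frac d{d\xi}\|\psi\|^2+c\int\gamma|\psi|^4\le\int(p-c_1g+C\rho)|\psi|^2. \tag{22}$$

*Linearization.* Take weak solutions with $\varepsilon_n=\|\psi_n(0)\|\to0$, and put $u_n=\psi_n/\varepsilon_n$. On a finite interval, Eq. (22) bounds $u_n$ in $L^\infty L^2$ and gives $\|\gamma^{1/4}u_n\|_{L^4}\le C\varepsilon_n^{-1/2}$. The quadratic and cubic terms in the equation for $u_n$ are therefore locally $O(\varepsilon_n^{1/2})$ in $L^{4/3}$. By Lemma 1, along a subsequence,

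$$u_n\to e^{\xi L}u_0\quad\text{weakly at each }\xi\text{ and strongly in }L^2_{\rm loc},\qquad\|u_0\|\le1. \tag{23}$$

*Contraction.* If $\liminf g>4p/3$, choose $c_1$ so that the coefficient on the right of Eq. (22) is at most $-\delta$ outside a ball $B$. Decrease $\delta$ so that Eq. (12) also holds. Apply Eq. (22) to the rotated soliton $w_n=e^{i\varepsilon_n\Pi(u_0)}w$. Then $\tilde u_n=(e^{-ib\xi}q_n-w_n)/\varepsilon_n$ satisfies

$$\|\tilde u_n(\xi)\|^2\le Ce^{-2\delta\xi}+C\int_0^\xi e^{-2\delta(\xi-\tau)}\int_B|\tilde u_n(\tau)|^2\,d\tau.$$

By Eqs. (12) and (23),

$$\limsup_n\sup_{T\le\xi\le2T}\|\tilde u_n(\xi)\|^2\le C(1+T)e^{-2\delta T}<\tfrac14$$

for a fixed large $T$. The sequence was arbitrary. Thus every weak solution starting at a sufficiently small distance $\varepsilon$ from $w$ lies, throughout $[T,2T]$, within $\varepsilon/2$ of a copy rotated by $O(\varepsilon)$.

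Restart at a point of this interval allowed in Eq. (6), and repeat. The phase increments are summable, and Eq. (22) controls the intermediate distances. This proves Eq. (7).

*Exponential landscapes.* To finish Theorem 2(a), take

$$R=\tfrac13\exp\!\big(r_0^2-r_0\sqrt{r_0^2+r^2}\big),\qquad r_0\ge1.$$

Here $|\nabla S_0|^2=r^2/(1+r^2/r_0^2)\ge\frac12\min(1,r^2)$. The Kerr term lowers $\Phi_0-\Phi_0(0)$ by at most $\frac29\min(1,r^2)$. Equation (9) thus gives $|V_0|^2\ge\frac12|\nabla S_0|^2$ for every $\sigma$.

All bounds used in Sections 4.3–4.5 are then uniform in $r_0$. These are the bounds in (A1) and Eq. (13), those on $K^jR^2$ and $R(0)$, and $-\partial_rS_0\ge0$. So $p_0$ is independent of $r_0$. Fix a large $p$ and then increase $r_0$. Equations (8) and (13) give $\liminf h\ge cr_0^2-C>p/3$, as required.

### 4.7. The exact family

For the solitons (4) we have $h\to\infty$, so it suffices to check the eigenvalues. In $L^2(e^{-r^2}d\eta)$, the operator $A=-\frac12\Delta+\eta\cdot\nabla$ equals $n$ on Hermite polynomials of degree $n$. The operator $J=\frac12\Delta$ lowers the degree by two, and

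$$\eta\cdot\nabla=A+J,\qquad r^2=A+\tfrac D2+\tfrac12(J+J^*),\qquad[J,J^*]=4A+2D.$$

The commutator gives $J^*J=(n-l)(n+l+D-2)\le n(n+1)$ at degree $n$ and angular momentum $l$. Equations (14) and (15), with $f=0$, become

$$(\lambda+3A+2J+J^*+2p)a=A\phi,\qquad(\lambda+A+J)\phi=-Aa+\beta. \tag{24}$$

Let $\operatorname{Re}\lambda\ge0$. For the unknowns $e^{-r^2/2}(a,\phi)$, the part of the symbol quadratic in $(\eta,\mathbf k)$ has determinant

$$(i\eta\cdot\mathbf k+3r^2)(i\eta\cdot\mathbf k+r^2)+\tfrac14(|\mathbf k|^2+r^2)^2,$$

which vanishes only at the origin. The system is therefore globally elliptic, and its tempered solutions with Schwartz forcing are Schwartz functions [17, §25]. Hence the Hermite components $a_n,\phi_n$ decay faster than any power of $n$.

We first improve this decay. Multiply the components of degree $n$ by $\omega_n$, where $\omega_n=2^{n/4}$ for $n\le n_1$, and $\tau_n\equiv\omega_{n-2}/\omega_n=1-6/n$ for $n>n_1$. These weights grow polynomially. Pair the weighted equations with the weighted unknowns, omitting $\phi_0$, and add the real parts. The coupling terms cancel.

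The diagonal coefficients are at least $3n+2p$ and $n$. Those connecting degrees $n$ and $n-2$ are at most $(2\tau_n+\tau_n^{-1})(n+\frac12)$ and $\tau_n(n+\frac12)$, respectively. For large $n_1$ and $n>n_1$, these are $3n-\frac92+o(1)$ and $n-\frac{11}2+o(1)$. After using $2xy\le x^2+y^2$, all coefficients above a fixed degree are positive, and they exceed $cn$ up to degree $n_1-2$. Letting $n_1\to\infty$ gives

$$\sum_n n2^{n/2}(\|a_n\|_\rho^2+\|\phi_n\|_\rho^2)<\infty.$$

We may therefore use $\hat a=2^{A/4}a$ and $\hat\phi=2^{A/4}(\phi-\phi_0)$, and obtain

$$\langle T_1\hat a,\hat a\rangle_\rho+\operatorname{Re}\langle(A+J/\sqrt2)\hat\phi,\hat\phi\rangle_\rho\le0. \tag{25}$$

Here, with $P_j=\partial_j+\partial_j^*/\sqrt2$,

$$T_1=3A+\sqrt2(J+J^*)+2p=\sum_jP_j^*P_j+2p-D\ge0.$$

With $t_n=\sqrt n\,\|\hat\phi_n\|_\rho$, the second term of Eq. (25) is at least

$$\sum_{n\ge1}t_n^2-\sum_{n\ge3}d_nt_nt_{n-2},\qquad d_n^2=\frac{n+1}{2(n-2)}.$$

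For $n=3,4$, use $d_nt_nt_{n-2}\le t_{n-2}^2+t_n^2/2$. For $n\ge5$, use $t_nt_{n-2}\le(t_n^2+t_{n-2}^2)/2$. Since $d_5=1$ and $d_n<1$ for $n\ge6$, the form is nonnegative and can vanish only if $t_n=0$ for $n\ge4$. The remainder, $t_1^2+t_2^2+t_3^2-\sqrt2\,t_1t_3$, is positive definite.

Thus $\phi$ is constant. Equation (14) gives $(\lambda+2g)a=0$, so $a=0$ and $\lambda\phi=\beta$. Only the simple phase eigenvalue remains, and Theorem 2(b) follows from Theorem 2(a).

### 4.8. Necessity of exponential growth

Assume Eq. (7), and apply Eq. (23) to the data $w+\varepsilon_nu_0$. This shows that $e^{\xi L}$ is bounded and decays exponentially modulo $iw$. Letting $T\to\infty$ in $u=e^{TL}u-\int_0^Te^{\xi L}Lu\,d\xi$ gives

$$\operatorname{dist}(u,\mathbb R\,iw)\le C\|Lu\|.$$

Take $u=i\zeta w$, where $\zeta$ rises smoothly from zero to one over $r_1\le r\le r_1+\ell$. Then $Lu=-\nabla\zeta\cdot\nabla w-\frac12w\Delta\zeta$. For large $r_1$ the distance is at least $\|u\|/2$, so Eq. (10) yields

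$$\|w\|_{L^2(r>r_1+\ell)}\le\frac C\ell\,\|w\|_{L^2(r>r_1-1)}.$$

Fix a large $\ell$ and iterate. Using Eq. (10) again, we get $\rho\le Ce^{-cr}$.

Suppose that $\max_{r\le r_j}\gamma\le e^{cr_j/4}$ along a sequence $r_j\to\infty$. Then $(1+\gamma)\rho\to0$ uniformly on the shells $r_j/2\le r\le r_j$. These contain arbitrarily large balls, so Section 4.2 gives $\|e^{\xi L}\|\ge e^{p\xi}$. This contradiction proves Theorem 2(c).

## 5. Conclusions

Stabilization by inhomogeneous nonlinear loss has two thresholds. For admissible landscapes at large gain, integrability of $1/\gamma$ is necessary and sufficient for linearly stable solitons in every dimension. For $D\le3$, exponential growth is the slowest that permits exponential attraction of all nearby beams. The exact fundamental Gaussian solitons of Ref. [5] have this stronger property in both one and two dimensions.

We have not computed $p_0$, and our existence result does not cover multipoles, vortices or symmetry-broken states. Between the two thresholds exponential attraction is impossible, and it remains open whether a weaker form of nonlinear stability holds there.
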